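\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the integral test for the stochastic heat equation
with additive L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chong and Kevei showed that, at a fixed time, the almost-sure spatial growth of
the solution to the stochastic heat equation with additive L\'evy white noise
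is decided by an integral test. We give an elementary, self-contained proof of
their theorem. A scaling inequality replaces the theory of regular variation
and subexponential distributions, and Doob's inequality replaces chaining.
The proof covers all the original cases, and in dimension one it needs a weaker
assumption on the small jumps.

\medskip
\emph{MSC2020 subject classifications:} Primary: 60H15; 60F15; secondary:
60G17, 60G70.
\end{abstract}

\section{Introduction}\label{sect:intro}

Fix $\kappa>0$ and $m\in\R$, and let $\la\neq0$ be a L\'evy measure on
$(0,\infty)$. The subject of this note is the stochastic heat equation
\[
\partial_tY(t,x)=\frac\kappa2\Delta Y(t,x)+\dot\Lambda(t,x),\qquad Y(0,\cdot)=0,
\]
on $(0,\infty)\times\R^d$, where $\dot\Lambda$ is a L\'evy space-time white noise
with drift $m$, jump measure $\la$ and no Gaussian part. The time $t>0$ is
fixed throughout, so we may label each jump by its age $s\in(0,t)$, its
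location $y$ and its size $z$. The triples $(s_i,y_i,z_i)$ are the atoms of a
Poisson random measure $\mu$ on $(0,t)\times\R^d\times(0,\infty)$ with
intensity $\nu=\dd s\,\dd y\,\la(\dd z)$. In these coordinates the mild solution is
\begin{equation}\label{eq:Y}
Y(t,x)=mt+\int_{\{z\le1\}}zg(s,x-y)\,\dd(\mu-\nu)+\int_{\{z>1\}}zg(s,x-y)\,\dd\mu,
\end{equation}
with $g(s,x)=(2\pi\kappa s)^{-d/2}e^{-|x|^2/(2\kappa s)}$. We assume throughout that
\begin{equation}\label{eq:ass}
\int_{(1,\infty)}(\log z)^{d/2}\,\la(\dd z)<\infty
\quad\text{and}\quad
\int_{(0,1]}z^{2/d}\,|\log z|^{\bone_{\{d\le2\}}}\,\la(\dd z)<\infty.
\end{equation}

Under Gaussian noise in $d=1$, the spatial peaks of the solution grow like
$(\log|x|)^{1/2}$; see \cite{KKX}. Under L\'evy noise, Chong and Kevei
\cite[Thm.~6]{CK} found that no normalization is exact: for nondecreasing $f$,
the upper limit of $\sup_{|y|\le x}Y(t,y)/f(x)$ is either $0$ or $\infty$, and an
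integral test decides which. (We follow the March 2022 arXiv version of
\cite{CK}.) Multiplicative noise is treated in \cite{CKmult}. Shiozawa and Wang
\cite{SW} adapted the method of \cite{CK} to the fractional Laplacian.

The proof in \cite{CK} passes through exact tail asymptotics. These are obtained
from extended regular variation \cite{BGT}, a criterion for subexponentiality
\cite{Goldie}, and a theorem on the tails of infinitely divisible laws
\cite{Pakes}. For $d=1$, the compensated jumps are controlled by increment
estimates for the heat kernel and chaining; compare \cite{CDH}.

We show that the integral test needs none of this, and we neither use nor
reprove the exact tail asymptotics. The tall peaks are handled by the remark
that if $n$ numbers add up to more than $r$, then one of them exceeds $r/n$.
For $d=1$, the increments of the field of low peaks are written as a mixture
of martingales in the \emph{space} variable. The lower bound follows from
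independence and Fatou's lemma. Apart from the basic properties of Poisson
random measures, the main tools are the first Borel--Cantelli lemma and Doob's
inequality $\E[\sup_{x\le1}M(x)^2]\le4\E[M(1)^2]$ for c\`adl\`ag martingales.

From \cite{CK} we keep the function $\ov\tau$, the cut at height one, and the
idea of summing heights over a cube and applying the Borel--Cantelli lemma. The
remark on $n$ summands is standard for dominatedly varying tails; see
\cite{TY} for inequalities in that setting. Transferring a maximal inequality
from a L\'evy process to a moving average by integration by parts is also a
known device; see e.g.\ \cite{BKO}. Here it is combined with a shift of each
atom that depends on its age.

Section~\ref{sect:spatial} bounds the spatial supremum by a stationary array of
random variables. The integral test is stated in Section~\ref{sect:growth}, and
Section~\ref{sect:proofs} contains the proofs. The letter $C$ denotes finite
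constants that depend only on $d,\kappa,t$ and $\la$.

\section{Spatial supremum}\label{sect:spatial}

An atom $(s,y,z)$ contributes to the solution the peak
\[
x\mapsto zg(s,x-y)=h\,e^{-|x-y|^2/(2\kappa s)},
\qquad\text{of \emph{height} } h=(2\pi\kappa s)^{-d/2}z .
\]
We call the atom \emph{tall} if $h>1$ and \emph{low} otherwise. Let
$\rho=\dd s\,\la(\dd z)$ on $(0,t)\times(0,\infty)$. The mean number of atoms
per unit volume with height above $r>0$ is
\begin{equation}\label{eq:tau}
\ov\tau(r)=\rho(h>r)=\int_{(0,\infty)}
\Bigl(t\wedge\frac{(z/r)^{2/d}}{2\pi\kappa}\Bigr)\,\la(\dd z).
\end{equation}
This function is positive, finite and nonincreasing, and \eqref{eq:tau} shows at once that
\begin{equation}\label{eq:scale}
\ov\tau(r/K)\le K^{2/d}\,\ov\tau(r),\qquad r>0,\ K\ge1.
\end{equation}

Put $p=2$ if $d=1$ and $p=1$ if $d\ge2$, and let $D=(2\pi\kappa t)^{d/2}$, so
that $z\le Dh$. Substituting $h$ for $s$, we get
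\begin{equation}\label{eq:low}
\int_{\{h\le1\}}h^p\,\dd\rho=\frac1{\pi\kappa d}\int_{(0,D)}z^{2/d}
\int_{z/D}^1h^{p-1-2/d}\,\dd h\,\la(\dd z)<\infty
\end{equation}
by \eqref{eq:ass}, since the inner integral equals $\log(D/z)$ for $d\le2$ and
is bounded for $d\ge3$.

We now compensate the low atoms instead of the small jumps. Since $g(s,\cdot)$
has integral one, \eqref{eq:Y} becomes
\begin{equation}\label{eq:dec}
Y(t,x)=b+W(x)+S(x),
\end{equation}
where
\[
W(x)=\int_{\{h\le1\}}zg(s,x-y)\,\dd(\mu-\nu),\qquad
S(x)=\sum_{h_i>1}z_ig(s_i,x-y_i),
\]
and $b=mt+\int_{\{h\le1<z\}}z\,\dd\rho-\int_{\{z\le1<h\}}z\,\dd\rho$.
The two integrals in $b$ are at most $Dt\la((1,\infty))$ and $\ov\tau(1)$,
respectively. The integral $W(x)$ exists in $L^2$ by \eqref{eq:low} and
\begin{equation}\label{eq:L2}
\int_{\R^d}z^2g(s,x-y)^2\,\dd y=(\pi\kappa s)^{d/2}h^2\le Ch^2 .
\end{equation}
The field $W$ is stationary and independent of the tall atoms.

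\begin{lemma}\label{lem:low}
The field $W$ has a continuous modification, and this modification satisfies
$\E[\sup_{x\in[0,1]^d}|W(x)|^p]<\infty$.
\end{lemma}

We use this modification from now on. For $j\in\Z^d$ let $Q_j=j+[0,1)^d$ and
\[
\xi_j=\sup_{x\in Q_j}|W(x)|+X_j,\qquad X_j=\sum_{y_i\in Q_j,\ h_i>1}h_i .
\]
The $\xi_j$ are finite and identically distributed. For nondecreasing
$f\colon(0,\infty)\to(0,\infty)$ write
\[
I(f)=\int_1^\infty r^{d-1}\,\ov\tau(f(r))\,\dd r .
\]

\begin{lemma}\label{lem:xi}
(i) If $I(f)<\infty$, then almost surely $\xi_j/f(|j|)\to0$ as $|j|\to\infty$.

(ii) Almost surely, the series $S$ converges locally uniformly. Moreover, there
is a finite random variable $Z$ such that almost surely
\begin{equation}\label{eq:max}
\sup_{|x|\le R}|Y(t,x)|\le Z+C\max_{|j|\le2R}\xi_j\qquad\text{for all }R>0.
\end{equation}
\end{lemma}

In particular, \eqref{eq:dec} is a continuous modification of $Y(t,\cdot)$. All
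suprema refer to this modification, with which every separable one coincides
almost surely.

\section{Growth rate}\label{sect:growth}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}, and let $f\colon(0,\infty)\to(0,\infty)$ be
nondecreasing. Then, with probability one,
\[
\limsup_{R\to\infty}\frac{\sup_{|x|\le R}Y(t,x)}{f(R)}=
\begin{cases}
0&\text{if }I(f)<\infty,\\
\infty&\text{if }I(f)=\infty.
\end{cases}
\]
\end{theorem}

\begin{remark}
This contains \cite[Thm.~6]{CK}. For $d\ge2$ the hypotheses are the same. For
$d=1$, that theorem requires $\int_{(0,1]}z^q\,\la(\dd z)<\infty$ for some $q<2$,
which is strictly stronger than the second condition in \eqref{eq:ass}; consider
$\la(\dd z)=z^{-3}|\log z|^{-3}\,\dd z$ on $(0,\frac12)$. Also, for $d=1$ the
test in \cite{CK} is written with $\ov\tau(\,\cdot\vee1)$. By \eqref{eq:scale},
this function is comparable to $\ov\tau$ on $[f(1),\infty)$, so the two tests agree.
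\end{remark}

\begin{remark}
The proof in the March 2022 version of \cite{CK} bounds the tail of
$\sup_{[0,1]^d}Y(t,\cdot)$ by a multiple of $\ov\tau$, taking into account only
the atoms in that cube. Such a bound can fail: if $r\mapsto\la((r,\infty))$ is
slowly varying, then $\P(Y(t,0)>r)/\ov\tau(r)\to\infty$ by Theorem~2 and
Lemmas~2 and~3 of \cite{CK}. Inequality \eqref{eq:max} avoids the problem. The
distant atoms are absorbed in $Z$, at the price of doubling the radius, and
doubling the radius does not affect the integral test.
\end{remark}

\section{Proofs}\label{sect:proofs}

\subsection{Proofs for Section \ref{sect:spatial}}

Let $a=1/(4\kappa t)$. For $y\in Q_j$ we have $|x-j|^2\le2|x-y|^2+2d$, and hence
\begin{equation}\label{eq:env}
zg(s,x-y)\le he^{-2a|x-y|^2}\le Ch\,e^{-a|x-j|^2},\qquad x\in\R^d .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Let $B=\{(s,z):\eps<h\le\delta\}$ with $0<\eps<\delta\le1$, so that
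$\rho(B)<\infty$. The part of $W$ that comes from $B$ is
\[
W_B(x)=\sum_iz_ig(s_i,x-y_i)-\int_Bz\,\dd\rho,
\]
where, in this proof, sums run over the atoms with $(s_i,z_i)\in B$. By \eqref{eq:env},
\begin{equation}\label{eq:first}
\E\biggl[\sum_i\sup_{x\in[0,1]^d}z_ig(s_i,x-y_i)\biggr]\le C\int_Bh\,\dd\rho<\infty .
\end{equation}
Thus $W_B$ is continuous on $[0,1]^d$. It suffices to prove that
\begin{equation}\label{eq:goal}
\E\biggl[\sup_{x\in[0,1]^d}|W_B(x)|^p\biggr]\le C\int_Bh^p\,\dd\rho .
\end{equation}
Indeed, by \eqref{eq:low} the fields $W_{\{1/n<h\le1\}}$ then form a Cauchy
sequence in $L^p(\Omega;C([0,1]^d))$, and by stationarity the same holds on
every closed unit cube. At each $x$ they converge to $W(x)$ in $L^2$, so their
limit is the desired modification.

For $d\ge2$, \eqref{eq:goal} follows from \eqref{eq:first} and $z\le Dh$.
Let $d=1$, and put $\varphi(u)=e^{-u^2/2}$ and $\sigma_i=\sqrt{\kappa s_i}$.
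For $u\in\R$ define
\[
L_u(x)=\sum_ih_i\bone_{\{0<y_i+u\sigma_i\le x\}}-x\int_Bh\,\dd\rho,\qquad x\in[0,1].
\]
The map $(s,y,z)\mapsto(s,y+u\sqrt{\kappa s},z)$ preserves $\nu$. Therefore each
$L_u$ is a centered compound Poisson process, with
$\E[L_u(1)^2]=\int_Bh^2\,\dd\rho$. By the fundamental theorem of calculus,
\[
\varphi\Bigl(\frac{x-y_i}{\sigma_i}\Bigr)-\varphi\Bigl(\frac{-y_i}{\sigma_i}\Bigr)
=\int_\R\varphi'(u)\bone_{\{0<y_i+u\sigma_i\le x\}}\,\dd u .
\]
Multiply by $h_i$, sum over $i$, and use $\int\varphi'=0$ to obtain
\[
W_B(x)-W_B(0)=\int_\R\varphi'(u)L_u(x)\,\dd u,\qquad x\in[0,1].
\]
The interchange of sum and integral is valid for all $x$ simultaneously, because
$\int|\varphi'(u)|\sum_ih_i\bone_{\{0<y_i+u\sigma_i\le1\}}\,\dd u$ has finite mean.
Since $\int|\varphi'|=2$, the inequalities of Minkowski and Doob give
\[
\Bigl\|\sup_{x\in[0,1]}|W_B(x)-W_B(0)|\Bigr\|_{L^2}
\le4\Bigl(\int_Bh^2\,\dd\rho\Bigr)^{1/2}.
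\]
Finally, $\E[W_B(0)^2]\le C\int_Bh^2\,\dd\rho$ by \eqref{eq:L2}, and
\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:xi}]
(i) The number $N$ of tall atoms in $Q_0$ is Poisson with mean $\ov\tau(1)$.
Given $N$, each of their heights exceeds $u>0$ with probability at most
$\ov\tau(u)/\ov\tau(1)$. If $X_0>r$, then one of these heights exceeds $r/N$.
Hence, by \eqref{eq:scale},
\[
\P(X_0>r)\le\sum_{n\ge1}\P(N=n)\,n\,\frac{\ov\tau(r/n)}{\ov\tau(1)}
\le\frac{\E[N^{1+2/d}]}{\ov\tau(1)}\,\ov\tau(r).
\]
For $r\ge1$, Lemma~\ref{lem:low}, Markov's inequality and \eqref{eq:scale} with
$K=r$ give
\[
\P\Bigl(\sup_{Q_0}|W|>r\Bigr)\le Cr^{-p}\le Cr^{-2/d}\le C\,\ov\tau(r).
\]
For $r<1$ the resulting bound is trivial, as $\ov\tau(r)\ge\ov\tau(1)$. Using
\eqref{eq:scale} once more, we find for $\eps\in(0,1)$ and $j\ne0$ that
\[
\P\bigl(\xi_j>\eps f(|j|)\bigr)\le C\eps^{-2/d}\,\ov\tau(f(|j|)).
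\]
There are $O(n^{d-1})$ lattice points with $n\le|j|<n+1$, and $\ov\tau\circ f$ is
nonincreasing. So these probabilities are summable if $I(f)<\infty$, and the
first Borel--Cantelli lemma proves (i).

(ii) We first check that $f_0(r)=e^{cr^2}$, with $c=a/8$, satisfies
$I(f_0)<\infty$. By \eqref{eq:tau},
\[
I(f_0)\le C\int_{(0,\infty)}\int_0^\infty r^{d-1}
\bigl(1\wedge(ze^{-cr^2})^{2/d}\bigr)\,\dd r\,\la(\dd z).
\]
For $z\le1$ the inner integral is at most $Cz^{2/d}$. For $z>1$, write
$z=e^{cv^2}$ with $v>0$. Then $ze^{-cr^2}\le e^{-c(r-v)^2}$ for $r>v$, so the
inner integral is at most $C(1+v^d)\le C(1+(\log z)^{d/2})$. Thus
$I(f_0)<\infty$ by \eqref{eq:ass}, and (i) yields
\[
Z_0=\sum_{j\in\Z^d}\xi_je^{-a|j|^2/4}<\infty\qquad\text{a.s.}
\]

Now let $|x|\le R$. If $|j|>2R$, then $|x-j|\ge|j|/2$. By \eqref{eq:env} and
the bound $\sum_je^{-a|x-j|^2}\le C$,
\[
|W(x)|+S(x)\le C\sum_{j\in\Z^d}\xi_je^{-a|x-j|^2}
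\le C\max_{|j|\le2R}\xi_j+CZ_0 .
\]
This is \eqref{eq:max} with $Z=|b|+CZ_0$. The series $S$ converges uniformly on
$\{|x|\le R\}$, because the cubes with $|j|\le2R$ contain finitely many tall
atoms and the contributions of the other cubes are dominated by the terms of $CZ_0$.
\end{proof}

\subsection{Proofs for Section \ref{sect:growth}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $I(f)<\infty$. Then $f(R)\to\infty$, since $\ov\tau>0$, and a
change of variables shows that $I(f(\cdot/2))<\infty$. By
Lemma~\ref{lem:xi}~(i), almost surely $\xi_j=o(f(|j|/2))$, and therefore
$\max_{|j|\le2R}\xi_j=o(f(R))$. Now \eqref{eq:max} gives
$\sup_{|x|\le R}|Y(t,x)|=o(f(R))$.

Suppose that $I(f)=\infty$, and let $k\ge1/f(1)$ be an integer. The atoms with
$|y|>k$ and $h>kf(|y|)$ are tall. By \eqref{eq:scale}, their mean number is
\[
\int_{|y|>k}\ov\tau(kf(|y|))\,\dd y\ge k^{-2/d}\int_{|y|>k}\ov\tau(f(|y|))\,\dd y=\infty,
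\]
so such atoms exist almost surely. Let $x_k$ be the location of the one nearest
to the origin. Then $|x_k|>k$ and $S(x_k)\ge kf(|x_k|)$, whence
\[
\frac{Y(t,x_k)}{f(|x_k|)}\ge k-\frac{|b|+|W(x_k)|}{f(1)} .
\]
The points $x_k$ are determined by the tall atoms, while $W$ is stationary and
independent of those atoms. Hence $\E[|W(x_k)|]=\E[|W(0)|]<\infty$ for every $k$.
By Fatou's lemma, $\liminf_k|W(x_k)|<\infty$ almost surely. It follows that
$\limsup_kY(t,x_k)/f(|x_k|)=\infty$, and taking $R=|x_k|$ completes the proof.
\end{proof}

\end{document}
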